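\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\GP}{\Gamma\mathcal{G}}
\newcommand{\QM}{\mathrm{QM}(\Gamma,\mathcal{G})}
\newcommand{\stab}{\mathrm{stab}}

\title{Special actions on quasi-median graphs: a short proof of the embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Genevois proved that a group acting specially on a quasi-median graph, with finitely many orbits of vertices, is a virtual retract of a graph product of finite extensions of clique-stabilisers. We give a short and self-contained proof. The idea is to let the graph product act on the vertices of the quasi-median graph, by permutations which commute with the given action. The injectivity of the embedding and the virtual retraction then follow from a single identity, with no normal form, no ping-pong argument, and no geometry of graph products.
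\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
Haglund and Wise showed in \cite{HW} that the fundamental group of a compact special cube complex can be realised as a \emph{virtual retract} of a right-angled Artin group, that is, as a retract of a finite-index subgroup. In \cite{Gen}, Genevois extended this theorem to a setting where quasi-median graphs stand for CAT(0) cube complexes and graph products stand for right-angled Artin groups. The purpose of this article is to simplify the proof of this extension.

\medskip \noindent
The vocabulary is recalled in Section~\ref{section:prelim}. When a group $G$ acts on a quasi-median graph and $J$ is a hyperplane, we write $\mathscr{S}(J)$ for the set of sectors of $J$, and $\mathfrak{S}(J)$ for the group of permutations of $\mathscr{S}(J)$ induced by $\stab(J)$.

\begin{definition}[\cite{Gen}]
A faithful action of a group $G$ on a quasi-median graph is \emph{special} when the following hold:
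\begin{itemize}
\item[(S1)] distinct hyperplanes in the same $G$-orbit are never transverse or tangent;
\item[(S2)] if $J$ is transverse to $J'$, then it is not tangent to any $G$-translate of $J'$;
\item[(S3)] $\mathfrak{S}(J)$ acts freely on $\mathscr{S}(J)$, for each hyperplane $J$.
\end{itemize}
\end{definition}

\noindent
(These actions are called \emph{conspicial} in \cite{Rotation}.) Here is the statement we are interested in.

\begin{thm}[{\cite[Theorem 1.2]{Gen}}]\label{thm:Main}
If $G$ admits a special action on a quasi-median graph with finitely many orbits of vertices, then $G$ is isomorphic to a virtual retract of a graph product whose vertex-groups are finite extensions of clique-stabilisers.
\end{thm}

\paragraph{The proof in a few lines.} Let $G$ act specially on $X$. We use the same graph product $\GP$ as \cite{Gen}:
\begin{itemize}
\item $\{J_i \mid i \in I\}$ contains one hyperplane from each $G$-orbit;
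\item $\Gamma$ has vertex-set $I$, and $i \neq j$ are adjacent when $J_i$ is transverse to a translate of $J_j$;
\item $\mathcal{G}=\{G_i \mid i \in I\}$ with $G_i=\mathfrak{S}(J_i) \times K_i$, where $K_i$ is any group having as many elements as there are $\mathfrak{S}(J_i)$-orbits in $\mathscr{S}(J_i)$.
\end{itemize}
The oriented edges of $X$ can be labelled $G$-invariantly by elements of the $G_i$. Reading the label of a path from a basepoint $x_0$ to $gx_0$ defines a morphism $\varphi : G \to \GP$. Now let $a \in G_i$ act on the vertices of $X$ by the following rule: \emph{cross the edge labelled by $a$ if there is one, and stay put otherwise}. This turns out to be a right action of $\GP$ which commutes with $G$, and by construction
$$x_0 \cdot \varphi(g)=gx_0 \quad \text{for every } g \in G.$$
So $g$ can be recovered from $\varphi(g)$. The same recipe assigns an element of $G$ to every $w \in \GP$ which preserves the orbit $Gx_0$, and this is the retraction. We obtain the following precise form of Theorem~\ref{thm:Main}.

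\begin{thm}\label{thm:Precise}
Let $G$ act specially on a quasi-median graph $X$, with $n$ orbits of vertices (possibly infinitely many), and let $\GP$ be as above. There is an injective morphism $\varphi : G \to \GP$ whose image is a retract of a subgroup of index $n$. Moreover, each $G_i$ contains the stabiliser of a clique of $J_i$ as a normal subgroup of index at most $n$.
\end{thm}

\noindent
In \cite{Gen}, Theorem~\ref{thm:Main} is deduced from two statements about the Cayley graph $\QM$ of $\GP$ with respect to the union of its vertex-groups. We do not need them, but they are of independent interest, and Section~\ref{section:gated} derives both from the same action.

\begin{thm}[{\cite[Theorem 1.5]{Gen}}]\label{thm:Gated}
In Theorem~\ref{thm:Precise}, $\varphi$ can be chosen so that there is a $\varphi$-equivariant isometric embedding $X \to \QM$ with gated image.
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{Gen}}]\label{thm:Cocompact}
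Let $\GP$ be any graph product. A subgroup which preserves a gated subgraph of $\QM$, and has finitely many orbits of vertices in it, is a virtual retract of $\GP$.
\end{thm}

\paragraph{Earlier work.} The edge-labelling and the morphism $\varphi$ come from \cite{Gen}; we only shorten their construction. The proofs diverge afterwards. In \cite{Gen}, one shows that geodesics are labelled by graphically reduced words, and injectivity follows from the normal form in graph products. Next, the image of $X$ is shown to be gated, by a local criterion which relies on $\QM$ being quasi-median. Finally, a ping-pong argument shows that this image is a fundamental domain for the subgroup generated by the rotative-stabilisers of the hyperplanes tangent to it. These three steps are replaced here with Lemma~\ref{lem:Action} and Proposition~\ref{prop:Retract}.

\medskip \noindent
The rule ``cross the edge or stay put'' has a long history. It is a form of the canonical completion and retraction of Haglund and Wise \cite[Section 6]{HW}, which itself extends Stallings' proof of Marshall Hall's theorem \cite{Stallings}. The versions closest to ours are Shepherd's \emph{imitator} for special cube complexes \cite[Section 3]{Shepherd}, where the case analysis of Lemma~\ref{lem:Action} already appears in cubical form, and the \emph{full valence extensions} with which Dani and Levcovitz \cite[Section 9]{DL} reprove Haglund's theorem \cite{Haglund} on quasiconvex subgroups of right-angled Coxeter groups. Our contribution is to observe that the rule works for arbitrary vertex-groups, and that it can be applied to $X$ itself before any embedding is known. It then proves the embedding as well as the retraction.

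\section{Preliminary}\label{section:prelim}

\noindent
This section fixes the terminology and records the only lemma on quasi-median graphs that we use. Graphs are simplicial. A \emph{clique} is a maximal complete subgraph, and a \emph{square} is an induced $4$-cycle.

\paragraph{Quasi-median graphs.} We write $K_4^-$ for the graph $K_4$ with one edge removed.

\begin{definition}
A \emph{quasi-median graph} is a connected graph with no induced $K_4^-$ or $K_{2,3}$ in which, for every vertex $o$ and all distinct vertices $x,y$ with $d(o,x)=d(o,y)=k$, the following hold:
\begin{description}
\item[(triangle condition)] if $x$ and $y$ are adjacent, they have a common neighbour at distance $k-1$ from $o$;
\item[(quadrangle condition)] if $x$ and $y$ have a common neighbour at distance $k+1$ from $o$, they also have one at distance $k-1$.
\end{description}
\end{definition}

\noindent
In the quadrangle condition, $x$, $y$ and the two common neighbours form a square, since $K_4^-$ is forbidden. For the same reason, a vertex with two neighbours in a clique $C$ belongs to $C$. So each edge lies in a unique clique and, by the triangle condition, each vertex $x$ has a unique nearest vertex $p_C(x)$ in $C$. The other vertices of $C$ are exactly one step further from $x$.

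\paragraph{Hyperplanes.} Consider the smallest equivalence relation on edges which identifies the sides of each triangle and the opposite sides of each square. Its classes are the \emph{hyperplanes}. All the edges of a clique lie in one hyperplane $J$, and we speak of a \emph{clique of $J$}. The \emph{sectors} of $J$ are the components which remain after deleting the edges of $J$. Two hyperplanes are \emph{transverse} if they contain consecutive sides of a square. Two distinct hyperplanes are \emph{tangent} if they are not transverse but contain edges with a common endpoint.

\medskip \noindent
The next lemma is standard (see \cite{BMW} and \cite[Section 2]{Qm}), and it is also taken for granted in \cite{Gen}. We include a proof so that Theorem~\ref{thm:Main} rests on the definitions alone.

\begin{lemma}\label{lem:Hyp}
In a quasi-median graph, the following hold.
\begin{itemize}
\item[(i)] A clique $C$ of a hyperplane $J$ has exactly one vertex in each sector of $J$, and it contains every edge of $J$ with an endpoint in $C$.
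\item[(ii)] Two edges with a common endpoint which belong to transverse hyperplanes are consecutive sides of a square.
\end{itemize}
\end{lemma}

\begin{proof}
We first compare the cliques on opposite sides of a square.

\begin{claim}\label{claim:Parallel}
Let $u,v,v',u'$ be the successive vertices of a square, and let $C,C'$ be the cliques containing $uv$ and $u'v'$. They are disjoint, the edges between them define a bijection $c \mapsto c'$, and $p_{C'}(x)=p_C(x)'$ for every vertex $x$.
\end{claim}

\noindent
We have $u',v' \notin C$, $p_C(u')=u$ and $p_C(v')=v$. So any $c \in C \setminus \{u,v\}$ is at distance two from both $u'$ and $v'$. The triangle condition provides a common neighbour of $c,u',v'$, which must lie in $C'$. Thus each vertex of $C$ is at distance exactly one from $C'$, and vice versa. This gives the bijection.

Suppose that $p_C(x)=a$ and $p_{C'}(x)=b'$ with $a \neq b$. Then $d(x,a)+1=d(x,b) \leq d(x,b')+1$, and symmetrically. So $a,b'$ are at the same distance $k$ from $x$, and $b,a'$ are at distance $k+1$. The quadrangle condition gives a common neighbour $w$ of $a$ and $b'$ at distance $k-1$ from $x$. Now $\{a,b'\}$ and $\{w,b,a'\}$ induce a $K_{2,3}$, a contradiction.

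\begin{claim}\label{claim:Fibres}
If $C$ is a clique of $J$, an edge $uv$ belongs to $J$ if and only if $p_C(u) \neq p_C(v)$.
\end{claim}

\noindent
By Claim~\ref{claim:Parallel}, all the cliques of $J$ define the same partition of the vertices into fibres. So the endpoints of an edge of $J$ lie in distinct fibres of $p_C$. Conversely, assume that $a=p_C(u)$ differs from $b=p_C(v)$. As above, $d(u,a)=d(v,b)=k$ for some $k$, and we argue by induction on $k$. If $k=0$, then $uv$ lies in $C$. Otherwise, let $u'$ be a neighbour of $u$ closer to $a$. Then $p_C(u')=a$ and $d(u',b)=d(v,b)=d(u,b)-1$. The quadrangle condition gives a square $u,v,v',u'$ with $d(v',b)=k-1$, whence $p_C(v')=b$. By induction $u'v' \in J$, so $uv \in J$.

\medskip \noindent
A geodesic from $x$ to $p_C(x)$ stays in one fibre of $p_C$, so Claim~\ref{claim:Fibres} shows that the sectors of $J$ are these fibres. Also, if $xy \in J$ and $x \in C$, then $p_C(y) \neq x$, so $d(y,C)<1$. This proves (i). In particular, consecutive sides of a square lie in distinct hyperplanes.

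\medskip \noindent
For (ii), let $J,J'$ be transverse, and let $C,D$ be cliques of $J,J'$ containing the two sides of a square at a corner $y$. Applying Claim~\ref{claim:Parallel} to $C$ and then to $D$, we see that any two edges $yu \subset C$ and $yv \subset D$ are sides of a square. Its fourth corner lies in the same sector of $J$ as $u$ and in the same sector of $J'$ as $v$. Taking also the corners $y,u,v$ into account, we deduce from (i) that every sector of $J$ meets every sector of $J'$. Now, given edges $xa \in J$ and $xb \in J'$, choose a vertex $z$ in the sector of $J$ containing $a$ and in the sector of $J'$ containing $b$. Since sectors are fibres, $d(z,a)=d(z,b)=d(z,x)-1$, and the quadrangle condition provides the square.
\end{proof}

\paragraph{Graph products.} Let $\Gamma$ be a graph and $\mathcal{G}=\{G_i \mid i \in V(\Gamma)\}$ a family of groups, called \emph{vertex-groups}. The \emph{graph product} $\GP$ is obtained from their free product by making $G_i$ commute with $G_j$ whenever $i$ and $j$ are adjacent. Therefore, an action of $\GP$ on a set amounts to actions of the $G_i$ which commute for adjacent indices. Killing all the vertex-groups but one shows that they embed in $\GP$ and pairwise intersect trivially.

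\section{Special actions and virtual retracts}

\subsection{Warm up: following labels}\label{section:labels}

\noindent
Fix a graph product $\GP$ and a connected graph $X$, not necessarily quasi-median. A \emph{labelling} assigns to each oriented edge $(x,y)$ a non-trivial element $\ell(x,y)$ of some $G_i$, with $\ell(y,x)=\ell(x,y)^{-1}$. We call $i$ the \emph{type} of the edge. The label of a path is the product in $\GP$ of the labels of its edges.

\begin{definition}
A labelling is \emph{full} if it satisfies the two conditions below.
\begin{itemize}
\item[(L1)] Each component $C$ of the union of the edges of type $i$ is a complete graph, and there is a bijection $\lambda$ from its vertices to $G_i$ such that $\ell(x,y)=\lambda(x)^{-1}\lambda(y)$ in $C$.
\item[(L2)] If two edges $xy$ and $xz$ have adjacent types, then $y$ and $z$ have a common neighbour $w$ such that $\ell(y,w)=\ell(x,z)$ and $\ell(z,w)=\ell(x,y)$.
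\end{itemize}
\end{definition}

\noindent
Assume that the labelling is full. For a vertex $x$ and $a \in G_i$, set
$$x \cdot a = \begin{cases} y & \text{if there is an edge $(x,y)$ labelled by $a$,} \\ x & \text{otherwise.} \end{cases}$$

\begin{lemma}\label{lem:Action}
This formula defines a right action of $\GP$ on the vertices of $X$.
\end{lemma}

\begin{proof}
By (L1), it defines an action of each $G_i$, namely right-multiplication on each component of type $i$ and the trivial action elsewhere. Let $a \in G_i$ and $b \in G_j$ with $i,j$ adjacent. We check that $(x \cdot a) \cdot b=(x \cdot b) \cdot a$.

If both $a$ and $b$ fix $x$, this is clear. If both move $x$, this is (L2). Suppose that only one of them, say $a$, moves $x$. Then $b$ fixes $x \cdot a$. Indeed, otherwise (L2), applied to the edges labelled by $a^{-1}$ and $b$ at $x \cdot a$, would produce an edge labelled by $b$ at $x$. So both sides are equal to $x \cdot a$.
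\end{proof}

\noindent
By construction,
\begin{equation}\label{eq:Path}
x \cdot w=y \quad \text{whenever $w$ is the label of a path from $x$ to $y$.}
\end{equation}
In particular, the action is transitive.

\begin{prop}\label{prop:Retract}
Let $G$ act faithfully on $X$, preserving a full labelling. Let $x_0$ be a vertex and $\varphi : G \to \GP$ a morphism such that each $\varphi(g)$ labels a path from $x_0$ to $gx_0$. Then $G$ acts freely on the vertices, $\varphi$ is injective, and $\varphi(G)$ is a retract of a subgroup of $\GP$ whose index is the number of $G$-orbits of vertices.
\end{prop}

\begin{proof}
As $G$ preserves labels, its action commutes with that of $\GP$. So an element of $G$ fixing a vertex $x$ fixes all the vertices $x \cdot w$, and must be trivial. Also, $\GP$ permutes the $G$-orbits of vertices transitively. Let $R$ be the stabiliser of the orbit $Gx_0$; its index is the number of orbits. Define $r : R \to G$ by
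$$x_0 \cdot w=r(w)x_0.$$
This is a morphism, because $x_0 \cdot vw=(r(v)x_0) \cdot w=r(v)(x_0 \cdot w)=r(v)r(w)x_0$. By \eqref{eq:Path}, we have $x_0 \cdot \varphi(g)=gx_0$, so $\varphi(G) \leq R$ and $r \circ \varphi=\mathrm{Id}_G$. Hence $\varphi$ is injective and $\varphi \circ r$ retracts $R$ onto $\varphi(G)$.
\end{proof}

\subsection{Embeddings as virtual retracts}\label{section:embedding}

\noindent
We now prove Theorem~\ref{thm:Precise}, of which Theorem~\ref{thm:Main} is the case where $n$ is finite.

\begin{proof}[Proof of Theorem~\ref{thm:Precise}]
We construct a labelling and a morphism to which Proposition~\ref{prop:Retract} applies.

\medskip \noindent
\textbf{The labelling.} By (S3), $\mathfrak{S}(J_i)$ acts freely on $\mathscr{S}(J_i)$, with $|K_i|$ orbits. The same is true of its action on $G_i=\mathfrak{S}(J_i) \times K_i$ by left-multiplication. Fix an equivariant bijection $\mathscr{S}(J_i) \to G_i$, and let $\lambda_i(x)$ denote the image of the sector containing a vertex $x$. Given an oriented edge $(x,y)$, choose $g \in G$ which sends it into some $J_i$, and set
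$$\ell(x,y)=\lambda_i(gx)^{-1}\lambda_i(gy) \in G_i.$$
This element is non-trivial by Lemma~\ref{lem:Hyp}(i). Another choice of $g$ differs by an element of $\stab(J_i)$, which multiplies $\lambda_i(gx)$ and $\lambda_i(gy)$ on the left by the same element. So $\ell$ is well-defined and $G$-invariant.

\begin{claim}\label{claim:Full}
The labelling is full. In a square, consecutive sides have adjacent types, and opposite sides oriented in the same direction have the same label.
\end{claim}

\noindent
By (S1), the edges of type $i$ at a vertex lie in a single hyperplane, hence in a single clique by Lemma~\ref{lem:Hyp}(i). So the components of type $i$ are cliques. If $g$ sends such a clique $C$ into $J_i$, the same lemma shows that $x \mapsto \lambda_i(gx)$ is a bijection $C \to G_i$. This proves (L1).

Consecutive sides of a square lie in distinct cliques and in transverse hyperplanes, so their types are distinct and adjacent. Two opposite sides lie in a hyperplane which does not contain the other two. So they join the same two sectors, and they have the same label.

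Finally, let $xy$ and $xz$ have adjacent types. Their hyperplanes are distinct, and one is transverse to a translate of the other. By (S2) they are not tangent, so they are transverse. Lemma~\ref{lem:Hyp}(ii) provides a square, which proves (L2).

\medskip \noindent
\textbf{The morphism.} Fix a vertex $x_0$. The next claim is proved by the usual induction showing that the triangle and quadrangle conditions force simple connectivity.

\begin{claim}\label{claim:Phi}
There is a map $\Phi$ from the vertices of $X$ to $\GP$ such that $\Phi(x_0)=1$ and $\Phi(y)=\Phi(x)\ell(x,y)$ for every oriented edge $(x,y)$.
\end{claim}

\noindent
Assume that $\Phi$ is constructed on the ball $B$ of radius $k$ around $x_0$. For $z$ at distance $k+1$, set $\Phi(z)=\Phi(x)\ell(x,z)$, where $x \in B$ is a neighbour of $z$. If $y \in B$ is another neighbour, the quadrangle condition gives a square $w,x,z,y$ with $w \in B$, and Claim~\ref{claim:Full} yields
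$$\Phi(x)\ell(x,z)=\Phi(w)\ell(w,x)\ell(x,z)=\Phi(w)\ell(w,y)\ell(y,z)=\Phi(y)\ell(y,z).$$
If $z,z'$ are adjacent and both at distance $k+1$, the triangle condition gives a common neighbour $x \in B$. By (L1), $\ell(x,z')=\ell(x,z)\ell(z,z')$, so $\Phi(z')=\Phi(z)\ell(z,z')$. This completes the induction.

\medskip \noindent
Thus every path from $x$ to $y$ has label $\Phi(x)^{-1}\Phi(y)$. Set $\varphi(g)=\Phi(gx_0)$. A path from $x_0$ to $x$ has the same label as its translate by $g$, so
\begin{equation}\label{eq:Equi}
\Phi(gx)=\varphi(g)\Phi(x).
\end{equation}
Taking $x=hx_0$ shows that $\varphi$ is a morphism. By Proposition~\ref{prop:Retract}, $\varphi$ is injective, its image is a retract of a subgroup of index $n$, and $G$ acts freely on the vertices.

\medskip \noindent
\textbf{The vertex-groups.} Let $C$ be a clique of $J_i$. The group $\stab(C)$ acts freely on $C$, and $\lambda_i$ identifies $C$ with $G_i$. So $\stab(C)$ embeds into $\mathfrak{S}(J_i) \leq G_i$, and its cosets correspond to its orbits in $C$. If $g \in G$ sends some vertex of $C$ into $C$, then $gC$ and $C$ are intersecting cliques of type $i$, so $gC=C$. Hence there are at most $n$ such orbits.

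It remains to check normality. Suppose that $C$ and $C'$ contain opposite sides of a square. Then there are $x \in C$ and $b \in G_j$, with $j$ adjacent to $i$, such that $x \cdot b \in C'$. On vertices, $C'=x \cdot bG_i=x \cdot G_ib=C \cdot b$, so $C$ and $C'$ have the same stabiliser in $G$. It follows that all the cliques of $J_i$ have the same stabiliser. This subgroup is therefore normal in $\stab(J_i)$, and its image is normal in $G_i=\mathfrak{S}(J_i) \times K_i$.
\end{proof}

\subsection{Complement: gated subgraphs}\label{section:gated}

\noindent
The proof of Theorem~\ref{thm:Main} is now complete, and we turn to the two geometric statements. Let $|w|$ denote the least number of elements of vertex-groups whose product is $w \in \GP$. The graph $\QM$ has vertex-set $\GP$ and distance $d(v,w)=|v^{-1}w|$. A non-empty induced subgraph $Y$ of a graph is \emph{gated} if each vertex $z$ has a \emph{gate} in $Y$, meaning a vertex $p \in Y$ such that $d(z,y)=d(z,p)+d(p,y)$ for all $y \in Y$.

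\medskip \noindent
In order to find gates, we use the normal form theorem of Green \cite{Green} (see also \cite{HsuWise}), which is needed nowhere else. It states that a product of $m$ non-trivial elements of vertex-groups has length less than $m$ if and only if two of the factors lie in the same $G_i$ and all the factors between them lie in groups $G_j$ with $j$ adjacent to $i$. Applying it to the concatenation of shortest words for $u^{-1}$ and $v$ gives:
\begin{itemize}
\item[($\ast$)] if $|u^{-1}v|<|u|+|v|$, there are non-trivial elements $a,b$ of the same vertex-group such that $|a^{-1}u|<|u|$ and $|b^{-1}v|<|v|$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:Gated}]
The map $\Phi$ of Claim~\ref{claim:Phi} is $\varphi$-equivariant by \eqref{eq:Equi}. Let $x,y$ be vertices of $X$ and set $u=\Phi(x)^{-1}\Phi(y)$. As $u$ labels a geodesic from $x$ to $y$, we have $|u| \leq d(x,y)$. Conversely, $x \cdot u=y$ by \eqref{eq:Path}, and an element of a vertex-group moves each vertex by at most one, so $d(x,y) \leq |u|$. Hence $\Phi$ is an isometric embedding.

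\medskip \noindent
Given $w \in \GP$, choose $x$ so that $\Phi(x)$ is as close to $w$ as possible, and set $v=\Phi(x)^{-1}w$. If $\Phi(x)$ is not a gate of $w$, then $|u^{-1}v|<|u|+|v|$ for some $u=\Phi(x)^{-1}\Phi(y)$. Let $a,b \in G_i$ be given by $(\ast)$. The element $a$ moves $x$, since otherwise $y=x \cdot a^{-1}u$ would be at distance less than $|u|$ from $x$. By (L1), there is then an edge labelled by $b$ at $x$. But $\Phi(x \cdot b)=\Phi(x)b$ is closer to $w$ than $\Phi(x)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cocompact}]
Let $H \leq \GP$ preserve a gated subgraph $Y$, with finitely many orbits of vertices. After conjugating $H$, we may assume that $1 \in Y$. A vertex on a geodesic between two vertices of $Y$ is its own gate, so $Y$ is connected. Moreover, a vertex $z$ with two neighbours in $Y$ belongs to $Y$, for otherwise each of them would be the gate of $z$.

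\medskip \noindent
Label the edges of $Y$ by $\ell(x,y)=x^{-1}y$. By the last observation, if $Y$ contains two vertices of a coset $xG_i$, then it contains the whole coset, which gives (L1). Similarly, if $Y$ contains $xa$ and $xb$, with $a,b$ non-trivial elements of adjacent vertex-groups, then it contains $xab$, which gives (L2). The group $H$ acts faithfully on $Y$ and preserves labels, and a path from $1$ to $h \in H$ has label $h$. We conclude by applying Proposition~\ref{prop:Retract} to the inclusion $H \hookrightarrow \GP$.
\end{proof}

\addcontentsline{toc}{section}{References}

{\footnotesize
\begin{thebibliography}{BMW94}

\bibitem[BMW94]{BMW}
H.-J. Bandelt, H.~M. Mulder, and E.~Wilkeit.
Quasi-median graphs and algebras.
\emph{J. Graph Theory}, 18:681--703, 1994.

\bibitem[DL21]{DL}
P.~Dani and I.~Levcovitz.
Subgroups of right-angled Coxeter groups via Stallings-like techniques.
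\emph{J. Comb. Algebra}, 5, 2021. arXiv:1908.09046.

\bibitem[Gen17]{Qm}
A.~Genevois.
Cubical-like geometry of quasi-median graphs and applications to geometric group theory.
PhD thesis, arXiv:1712.01618, 2017.

\bibitem[Gen20]{Gen}
A.~Genevois.
Special cube complexes revisited: a quasi-median generalisation.
arXiv:2002.01670, 2020.

\bibitem[Gen24]{Rotation}
A.~Genevois.
Rotation groups virtually embed into right-angled rotation groups.
arXiv:2404.15652, 2024.

\bibitem[Gre90]{Green}
E.~R. Green.
\emph{Graph products of groups}.
PhD thesis, University of Leeds, 1990.

\bibitem[Hag08]{Haglund}
F.~Haglund.
Finite index subgroups of graph products.
\emph{Geom. Dedicata}, 135:167--209, 2008.

\bibitem[HW08]{HW}
F.~Haglund and D.~T. Wise.
Special cube complexes.
\emph{Geom. Funct. Anal.}, 17:1551--1620, 2008.

\bibitem[HW99]{HsuWise}
T.~Hsu and D.~T. Wise.
On linear and residual properties of graph products.
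\emph{Michigan Math. J.}, 46:251--259, 1999.

\bibitem[She23]{Shepherd}
S.~Shepherd.
Imitator homomorphisms for special cube complexes.
\emph{Trans. Amer. Math. Soc.}, 376, 2023. arXiv:2107.10925.

\bibitem[Sta83]{Stallings}
J.~R. Stallings.
Topology of finite graphs.
\emph{Invent. Math.}, 71:551--565, 1983.

\end{thebibliography}}

\end{document}
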